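\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\zt{\zeta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\om{\omega}
\def\ii{\mathrm i}
\def\C{\mathbf C}
\def\cI{\mathcal I}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\Res{\operatorname*{Res}}
\begin{document}
\title{On Multiple Zeta Values with Prescribed Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman evaluated the sum $E(2n,k)$ of the multiple zeta values of weight $2n$ and depth $k$ with even arguments, by a formula whose length does not depend on $n$. We extend his theorem to every pattern of even and odd arguments of even total weight. If the first, third, \dots\ odd arguments are required to exceed 1, then the sum over the cyclic rotations of any pattern is again $E(2n,k)$. This contains Hoffman's theorem, the odd sum formula of Gangl, Kaneko and Zagier, the Bowman-Bradley theorem and the cyclic insertion theorem. We also give generating functions, a zeta-star analogue, and a larger family of formulas of block shuffle type. Finally, we prove that this family contains all formulas of Hoffman's shape for these sums when at most two arguments are odd, and all but a proportion $O(1/k)$ of them when the number of odd arguments is bounded.
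\end{abstract}

\section{Introduction and Statement of Results}
An index is a sequence $(i_1,\dots,i_k)$ of positive integers. Its depth is $k$ and its weight is $i_1+\dots+i_k$. When $i_1>1$ it gives the multiple zeta value
\begin{equation}
\label{mzv}
\zt(i_1,\dots,i_k)=\sum_{m_1>\dots>m_k\ge 1}m_1^{-i_1}\cdots m_k^{-i_k}.
\end{equation}
Write $E(2n,k)$ for the sum of these numbers over the indices of weight $2n$ and depth $k$ with no odd entry. After the cases $k=2$ \cite{GKZ} and $k=3,4$ \cite{SC} had been settled, Hoffman \cite[Theorem 1]{H} proved a formula for all $n\ge k\ge1$, which can be written
\begin{equation}
\label{hoff}
E(2n,k)=\sum_{j=0}^{\lfloor\frac{k-1}2\rfloor}
\frac{(-1)^j\pi^{2j}}{2^{2k-2j-2}(2j+1)!}\binom{2k-2j-1}{k}\zt(2n-2j).
\end{equation}
Later work replaced the even entries by multiples of another integer \cite{YZ,CCE}, or weighted the terms by a symmetric polynomial in the entries \cite{GLZ,LQ}. Here we allow odd entries in prescribed places.

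Two known results suggest what to expect. Gangl, Kaneko and Zagier \cite{GKZ} showed that
\begin{equation}
\label{odd}
\sum_{\substack{i_1+i_2=2n,\ i_1>1\\ i_1,i_2\text{ odd}}}\zt(i_1,i_2)
=\frac14\zt(2n)=\frac13E(2n,2).
\end{equation}
A conjecture of Zagier, proved in \cite{BBBL}, says that
\begin{equation}
\label{zag}
\zt(\{3,1\}^r)=\frac1{2r+1}E(4r,2r),
\end{equation}
where braces denote repetition. The factors $\frac13$ and $\frac1{2r+1}$ have a common explanation.

Call an index \emph{regular} if its weight is even and the first, third, fifth, \dots\ of its odd entries are at least 3. If the depth is $k$ and the odd entries are in positions $j_1<\dots<j_{2r}$, the \emph{pattern} of the index is the composition
\[
p=(p_0,\dots,p_{2r})=(j_1,\ j_2-j_1,\ \dots,\ k+1-j_{2r})
\]
of $k+1$. For $r=0$ the pattern is $(k+1)$. Every composition of $k+1$ with an odd number of parts is a pattern. Let $S(2n;p)$ be the sum of the multiple zeta values of all regular indices with weight $2n$ and pattern $p$. In the lowest weight there is a single term,
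\[
Z(p)=S(2k;p)=\zt(\{2\}^{p_0-1},3,\{2\}^{p_1-1},1,\dots,3,\{2\}^{p_{2r-1}-1},1,\{2\}^{p_{2r}-1}).
\]
Our main formula is the following.

\begin{thm}
\label{cyc}
Let $n\ge k\ge1$. For every composition $(p_0,\dots,p_{2r})$ of $k+1$,
\begin{multline*}
\sum_{l=0}^{2r}S(2n;p_l,\dots,p_{2r},p_0,\dots,p_{l-1})\\
=\sum_{j=0}^{\lfloor\frac{k-1}2\rfloor}
\frac{(-1)^j\pi^{2j}}{2^{2k-2j-2}(2j+1)!}\binom{2k-2j-1}{k}\zt(2n-2j).
\end{multline*}
\end{thm}

The case $r=0$ is (\ref{hoff}), which we use in the proof. The case $n=k$ is the cyclic insertion conjecture of Borwein, Bradley, Broadhurst and Lison\v ek \cite{BBBL}, proved by Hirose and Sato \cite{HS}. Taking all parts equal, or adding over the $\binom k{2r}$ patterns with $2r+1$ parts, gives two special cases.

\begin{cor}
\label{count}
Let $n\ge k\ge1$. If $p_0=\dots=p_{2r}$ and $p_0+\dots+p_{2r}=k+1$, then $S(2n;p)=E(2n,k)/(2r+1)$. The sum of the multiple zeta values over all regular indices of weight $2n$ and depth $k$ with exactly $2r$ odd entries is
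\[
\frac1{2r+1}\binom k{2r}E(2n,k).
\]
\end{cor}

This includes (\ref{odd}) and (\ref{zag}), and for $n=k$ the second statement is the theorem of Bowman and Bradley \cite{BB}. Two further instances are
\begin{align*}
S(2n;1,1,1,1,1)&=\frac7{64}\zt(2n)-\frac1{16}\zt(2)\zt(2n-2),\\
S(2n;2,2,2)&=\frac{21}{128}\zt(2n)-\frac7{64}\zt(2)\zt(2n-2)+\frac1{64}\zt(4)\zt(2n-4).
\end{align*}
The first ($n\ge4$) is the sum of all $\zt(i_1,i_2,i_3,i_4)$ of weight $2n$ with odd entries and $i_1,i_3>1$. The second ($n\ge5$) is the sum of depth 5 in which exactly $i_2$ and $i_4$ are odd and $i_2>1$.

We deduce Theorem \ref{cyc} in \S2 from an integral for the generating function. Let $\Delta_m$ be the simplex $0=t_0<t_1<\dots<t_m<t_{m+1}=1$, with measure $dt=dt_1\cdots dt_m$ (a unit mass if $m=0$). Put $y_j=t_{j+1}-t_j$ and
\begin{align*}
K(y_0,\dots,y_{2r})&=\prod_{j=1}^r\tan\frac{\pi t_{2j-1}}2\cot\frac{\pi t_{2j}}2,\\
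J_a(y)&=\sum_{b\ge0}\binom{a+b-1}{b}\frac{(-\pi^2z^2)^b\,y^{2a+2b-1}}{(2a+2b-1)!}.
\end{align*}
Note that $0<K\le1$ on $\Delta_{2r}$.

\begin{thm}
\label{gfun}
For $|z|<1$ and every composition $p=(p_0,\dots,p_{2r})$ of $k+1$,
\[
\sum_{n\ge k}S(2n;p)z^{2n}=\frac{(\pi z)^{2k+1}}{\sin\pi z}
\int_{\Delta_{2r}}K(y_0,\dots,y_{2r})\prod_{j=0}^{2r}J_{p_j}(y_j)\,dt .
\]
\end{thm}

Reversing the variables does not change $K$, so reversing $p$ does not change $S(2n;p)$. (This symmetry also follows from the double Ohno relation \cite{HMOS,HSS}.) Hence Theorem \ref{cyc} gives
\[
2S(2n;1,1,k-1)+S(2n;1,k-1,1)=E(2n,k),\qquad n\ge k\ge2.
\]
Here regularity asks for nothing beyond convergence. The case $k=3$ follows from Machide's formulas \cite[Theorem 1.3]{M}.

Hoffman \cite[Theorem 2]{H} also found that
\[
F(t,s)=1+\sum_{n\ge k\ge1}E(2n,k)t^ns^k
=\frac{\sin\pi\sqrt{(1-s)t}}{\sqrt{1-s}\,\sin\pi\sqrt t}.
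\]
We refine this series to
\[
F(t;a,b)=1+\sum_{n\ge k\ge1}\sum_{r\ge0}\ \sum_{p_0+\dots+p_{2r}=k+1}S(2n;p)\,t^na^{k-2r}b^{2r}.
\]
Let $F^\star(t;a,b)$ be the same series formed from multiple zeta-star values, that is, with weak inequalities in (\ref{mzv}).

\begin{cor}
\label{star}
We have
\begin{align*}
F(t;a,b)&=\frac{\cos\pi\sqrt{(1-a-b)t}-\cos\pi\sqrt{(1-a+b)t}}{b\pi\sqrt t\,\sin\pi\sqrt t},\\
F^\star(t;a,b)&=\frac{F(t;-a,b)}{F(t,-a-b)F(t,-a+b)}.
\end{align*}
\end{cor}

At $b=0$ the second formula is \cite[Corollary 1]{H}. Its terms with $n=k$ were evaluated by Yamamoto \cite{Y}.

Cyclic sums are not the only ones that can be evaluated. The block shuffle product of Hirose and Sato \cite{HS} is defined on compositions, written as words, by $u\diamond\emptyset=\emptyset\diamond u=u$ and
\[
au\diamond bv=a(u\diamond bv)+b(au\diamond v)-\mu_{a+b}(u\diamond v).
\]
Here $\mu_c$ is the linear map that adds $c$ to the first part, with $\mu_c(\emptyset)=0$. For example,
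\[
(a)\diamond(b,c)=(a,b,c)+(b,a,c)+(b,c,a)-(a+b+c).
\]
We extend $S(2n;p)$ linearly in $p$.

\begin{thm}
\label{block}
If $u$ and $v$ are nonempty compositions whose total number of parts is odd, then $S(2n;u\diamond v)=0$ for all $n$.
\end{thm}

In the lowest weight this is a case of the block shuffle identity of \cite{HS}.

It remains to ask whether any formulas have been missed. Call a sequence \emph{short} if for all large $n$ it equals $\sum_{j=0}^Nc_j(n)\zt(2n-2j)$, where $N$ and the real polynomials $c_j$ are fixed. The formula (\ref{hoff}) and the weighted formulas of \cite{GLZ,LQ} all have this shape. Let $V_{k,r}$ be the real vector space on the compositions of $k+1$ with $1,3,\dots,2r+1$ parts. Let $H_{k,r}$ be the subspace of those $w$ for which $S(2n;w)$ is short. Let $B_{k,r}$ be the span of $(k+1)$ and of the products in Theorem \ref{block} that lie in $V_{k,r}$. Then $B_{k,r}\subset H_{k,r}$, and in \S3 we prove the following converse.

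\begin{thm}
\label{conv}
Fix $r\ge1$.
\begin{enumerate}
\item[(i)] As $k\to\infty$,
\begin{align*}
\dim H_{k,r}/B_{k,r}&=O(k^{2r-1}),\\
\dim H_{k,r}&=\frac{2r}{2r+1}\binom k{2r}+O(k^{2r-1}).
\end{align*}
\item[(ii)] $H_{k,1}=B_{k,1}$ for every $k$.
\item[(iii)] If $2r+1$ is prime, then $S(2n;p_0,\dots,p_{2r})$ is short if and only if $p_0=\dots=p_{2r}$.
\end{enumerate}
\end{thm}

No hypothesis on the independence of multiple zeta values is needed. We have not been able to decide whether $H_{k,r}=B_{k,r}$ for $r\ge2$, nor whether (iii) holds when $2r+1$ is composite.

\section{Trigonometric Integrals}
We begin with the lowest weight. Cotangent integrals of this kind occur in the work of Lai, Lupu and Orr \cite{LLO}, and Hirose and Sato \cite{HSb} study related transformations in much greater generality. We therefore claim no novelty for the next lemma, but we include a direct proof.

\begin{lem}
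\label{low}
For every composition $p=(p_0,\dots,p_{2r})$ of $k+1$,
\[
Z(p)=\pi^{2k}\int_{\Delta_{2r}}K(y_0,\dots,y_{2r})\prod_{j=0}^{2r}\frac{y_j^{2p_j-1}}{(2p_j-1)!}\,dt .
\]
\end{lem}
\begin{proof}
For $0\le\theta<\pi$ put $\varphi_m(\theta)=\binom{2m}m^{-1}(2\sin\frac\theta2)^{2m}$. Then $\int_0^\pi\varphi_m=\pi$, and for $m\ge1$
\[
\varphi_m'=m\cot\tfrac\theta2\cdot\varphi_m,\qquad
\varphi_m''=m^2(\varphi_{m-1}-\varphi_m),\qquad \varphi_m(0)=\varphi_m'(0)=0 .
\]
Let $\cI$ denote integration from $0$, and $T$ multiplication by $\tan\frac\theta2$. Since $\varphi_m\to0$ uniformly on $[0,\theta]$, telescoping gives $\sum_{m>l}\varphi_m'/m^2=\cI\varphi_l$. Hence
\[
\sum_{m>l}\frac{\varphi_m}m=T\cI\varphi_l,\qquad
\sum_{m>l}\frac{\varphi_m}{m^2}=\cI^2\varphi_l,\qquad
\sum_{m>l}\frac{\varphi_m}{m^3}=\cI T^{-1}\cI^2\varphi_l .
\]
Insert the factor $\varphi_{m_1}$ in the series for $Z(p)$, sum over $m_1,m_2,\dots$ in turn, and integrate over $(0,\pi)$. All terms are nonnegative, so we get
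\[
\pi Z(p)=\bigl(\cI^{2p_0}T^{-1}\cI^{2p_1}T\cdots\cI^{2p_{2r-1}}T\,\cI^{2p_{2r}-1}1\bigr)(\pi).
\]
Now use $\cI^af(\theta)=\int_0^\theta\frac{(\theta-\theta')^{a-1}}{(a-1)!}f(\theta')\,d\theta'$, and write the $j$th variable of integration as $\pi(1-t_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gfun}]
Let $(i_1,\dots,i_k)$ be the index of $Z(p)$. The regular indices of pattern $p$ are obtained by adding nonnegative even integers to its entries. Thus
\[
\sum_{n\ge k}S(2n;p)z^{2n-2k}=\sum_{m_1>\dots>m_k\ge1}\ \prod_{j=1}^k m_j^{-i_j}\Bigl(1-\frac{z^2}{m_j^2}\Bigr)^{-1}.
\]
Multiply by $\sin\pi z/\pi z=\prod_m(1-z^2/m^2)$. This replaces the inverted factors by the product of $1-z^2/m^2$ over $m\notin\{m_1,\dots,m_k\}$. Expanding that product inserts 2's in the index in all possible ways, each with a factor $-z^2$. In a run of $p_j+b_j-1$ twos there are $\binom{p_j+b_j-1}{b_j}$ choices for the $b_j$ new ones, so
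\begin{equation}
\label{insert}
\frac{\sin\pi z}{\pi z}\sum_{n\ge k}S(2n;p)z^{2n-2k}
=\sum_{b_0,\dots,b_{2r}\ge0}Z(p+b)\prod_j\binom{p_j+b_j-1}{b_j}(-z^2)^{b_j}.
\end{equation}
All the series converge absolutely, and Lemma \ref{low} finishes the proof.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{cyc} already follows from (\ref{hoff}), (\ref{insert}) and the cyclic insertion theorem of \cite{HS}. The argument below does not assume that theorem.
\medskip

The Laplace transform of $J_a$ is $(s^2+\pi^2z^2)^{-a}$. Consequently
\begin{equation}
\label{convol}
\int_0^yJ_a(x)J_b(y-x)\,dx=J_{a+b}(y).
\end{equation}
This will turn identities for $K$ into sum formulas.

\begin{lem}
\label{trig}
On $\Delta_{2r}$ we have
\[
\sum_{l=0}^{2r}K(y_l,\dots,y_{2r},y_0,\dots,y_{l-1})=1.
\]
Also, if the word $y_0\cdots y_{2r}$ is cut into nonempty words $u$ and $v$, then $K(u\diamond v)=0$, where $K$ is extended linearly.
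\end{lem}
\begin{proof}
For a nonempty word $u$ with real letters, let $\om(u)$ be the product of $-e^{\ii\pi y}$ over its letters $y$, and put $C(u)=(1+\om(u))/(1-\om(u))$. Then $C(y_0\cdots y_{j-1})$ is $-\ii\tan\frac{\pi t_j}2$ for odd $j$ and $\ii\cot\frac{\pi t_j}2$ for even $j$. So $K$ is the product of $C$ over the proper nonempty prefixes of $y_0\cdots y_{2r}$.

Put $x_0=1$ and $x_j=\om(y_0\cdots y_{j-1})$. The numbers $x_0,\dots,x_{2r}$ are distinct and $x_{2r+1}=1$. Hence the $l$th term of the cyclic sum is $\prod_{j\ne l}\frac{x_l+x_j}{x_l-x_j}$. This is half the residue at $x_l$ of
\[
\prod_{j=0}^{2r}\frac{x+x_j}{x-x_j}\cdot\frac{dx}x .
\]
The residues at $0$ and $\infty$ are both $-1$, which gives the first identity.

If $uv=y_0\cdots y_{2r}$, then $\om(u)\om(v)=1$ and so $C(u)+C(v)=0$. In particular $K$ is also the product of $C$ over the $2r$ proper nonempty suffixes. Use the suffix product to define $K$ on all nonempty words with generic letters. It then suffices to show that
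\[
K(u\diamond v)=(C(u)+C(v))K(u)K(v)
\]
for all such words $u,v$. This is clear for two single letters, and we use induction on the total length. For nonempty words we have
\begin{gather*}
K(au)=C(u)K(u),\qquad K(\mu_cu)=K(u),\\
C(uv)(C(u)+C(v))=1+C(u)C(v),
\end{gather*}
and $\om$ takes the value $\om(uv)$ on every word of $u\diamond v$. Therefore
\begin{align*}
K(a\diamond bv)&=K(v)\{C(bv)C(v)+1+C(a)C(v)-1\}\\
&=(C(a)+C(bv))K(bv),\\
K(au\diamond bv)&=K(u)K(v)\{(1+C(u)C(bv))C(v)\\
&\qquad+(1+C(au)C(v))C(u)-C(u)-C(v)\}\\
&=(C(au)+C(bv))K(au)K(bv).
\end{align*}
Since $\diamond$ is commutative, this covers all cases.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cyc} and \ref{block}]
Multiply the identities of Lemma \ref{trig} by $\prod_jJ_{p_j}(y_j)$ and integrate over $\Delta_{2r}$. By (\ref{convol}), a term whose letters are sums of the $y_j$ gives the integral of Theorem \ref{gfun} for the corresponding sums of the $p_j$. This proves Theorem \ref{block}. Likewise the constant 1 gives $J_{k+1}(1)$, the integral for the pattern $(k+1)$. So the cyclic sum equals $E(2n,k)$, and (\ref{hoff}) applies.
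\end{proof}

\begin{proof}[Proof of Corollary \ref{star}]
We have
\[
\frac1{2b}\int_{a-b}^{a+b}s^k\,ds=\sum_r\frac1{2r+1}\binom k{2r}a^{k-2r}b^{2r}.
\]
So Corollary \ref{count} says that $F(t;a,b)=\frac1{2b}\int_{a-b}^{a+b}F(t,s)\,ds$, which is the first formula. For the second we adapt the matrix argument of \cite{Y}. Put $t=z^2$, $e_m=z^2/(m^2-z^2)$ and
\[
M_m(a)=e_m\begin{pmatrix}a&bz/m\\ bm/z&a\end{pmatrix}.
\]
Then $F(t;a,b)$ and $F^\star(t;a,b)$ are the coefficientwise limits, as $N\to\infty$, of the upper left entries of
\[
(1+M_N(a))\cdots(1+M_1(a))\quad\text{and}\quad(1-M_N(a))^{-1}\cdots(1-M_1(a))^{-1}.
\]
Now use $F(t,s)=\prod_m(1+se_m)$ and
\[
(1-M_m(a))^{-1}=\frac{1+M_m(-a)}{(1-(a+b)e_m)(1-(a-b)e_m)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{conv}}
A short formula makes the integral in Theorem \ref{gfun} an elementary function of $z$. We take differences under $z\mapsto z+1$ to turn this into a linear equation for the coefficients of the formula. We then bound the dimension of the space of solutions.

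We need a class of integrals that is closed under differences. For $\ga=\pm1$ put
\[
g_\ga(t)=\frac{1+\ga e^{\ii\pi t}}{1-\ga e^{\ii\pi t}}.
\]
Let $\cV_m$ be the complex vector space of formal sums of symbols $[\ga,\ep,P]$, linear in $P$. Here $\ga=(\ga_1,\dots,\ga_m)$ and $\ep=(\ep_0,\dots,\ep_m)$ are sequences of signs and $P\in\C[x_0,\dots,x_m]$. We always set $\ga_0=1$ and $\ga_{m+1}=-1$. Define
\[
I[\ga,\ep,P](z)=\int_{\Delta_m}P(\ep_0y_0,\dots,\ep_my_m)\,
e^{\ii\pi z(\ep_0y_0+\dots+\ep_my_m)}\prod_{j=1}^mg_{\ga_j}(t_j)\,dt .
\]
This is a sum of iterated integrals with at most simple poles at the endpoints, and we regularize it in the usual way. That is, the integral over $\delta<t_1<\dots<t_m<1-\delta$ is a polynomial in $\log\delta$ plus $O(\delta^{1/2})$, and we take the constant term. It is an entire function of $z$. Let $\cS_m$ be the $\C(z)$-span of $I(\cV_0),\dots,I(\cV_m)$, and let $\cS_{-1}=0$. Thus $\cS_0$ is spanned by $e^{\pm\ii\pi z}$.

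For a function $h$ put $\sigma h(z)=-h(z+1)$, and for an integer $c$ put $\lambda_c=\ii\pi(2z+c)$. For $1\le j\le m$ and $l\in\{j-1,j\}$, let $[\ga,\ep,P]_{j,l}\in\cV_{m-1}$ be the result of deleting $\ga_j$ and $\ep_l$, setting $x_l=0$, and renumbering.

\begin{lem}
\label{diff}
Let $m\ge1$ and $P_{j,a}=(-\partial/\partial x_{j-1}-\partial/\partial x_j)^aP$. Modulo $\cS_{m-2}$,
\begin{multline*}
(\sigma-1)I[\ga,\ep,P]\equiv
\sum_{j:\,\ep_{j-1}\ne\ep_j}\ \sum_{c=0}^2\sum_{a\ge0}\binom2c\lambda_c^{-a-1}\\
\times\Bigl\{(\ga_{j-1}\ga_j)^cI[\ga,\ep,P_{j,a}]_{j,j-1}
-(\ga_j\ga_{j+1})^cI[\ga,\ep,P_{j,a}]_{j,j}\Bigr\}.
\end{multline*}
\end{lem}
\begin{proof}
Write $\om_j=e^{\ii\pi t_j}$. Suppose we keep only $l$ of the factors $g_{\ga_j}(t_j)$ and multiply the integrand by a Laurent polynomial in the $\om_j$. We claim that the integral then lies in $\cS_l$, and argue by induction on $m$. If the $j$th factor is missing, then $t_j$ occurs only in polynomials and exponentials. Integrating from $t_{j-1}$ to $t_{j+1}$ leaves integrals of the same kind in $m-1$ variables, with coefficients in $\C(z)$. (Replacing a limit $\delta$ or $1-\delta$ by $0$ or $1$ in this step does not affect the constant term.) If no factor is missing, we reduce to the previous case, because $g_{\ga_j}(t_j)(\om_j^c-\ga_j^c)$ is a Laurent polynomial for every integer $c$. This proves the claim. It also shows that, modulo $\cS_{l-1}$, we may replace $\om_j$ by $\ga_j$ whenever the $j$th factor is present.

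The operator $\sigma$ multiplies the integrand by $\prod_j\om_j^{\ep_{j-1}-\ep_j}$. If $\ep_{j-1}=-\ep_j=\nu$, then
\[
g_{\ga_j}(t_j)\,\om_j^{2\nu}=g_{\ga_j}(t_j)-\nu\sum_{c=0}^2\binom2c\ga_j^c\om_j^{\nu c}.
\]
Expand the product. Modulo $\cS_{m-2}$, only the terms that lose exactly one factor contribute to $(\sigma-1)I$. In the term indexed by $j$ and $c$, the dependence on $t_j$ is $-\nu Pe^{\nu\lambda_ct_j}$, and this has the primitive
\[
-e^{\nu\lambda_ct_j}\sum_{a\ge0}\lambda_c^{-a-1}P_{j,a}.
\]
Evaluate at $t_{j\pm1}$ and replace $\om_{j\pm1}$ by $\ga_{j\pm1}$, noting that $\om_0=\ga_0$ and $\om_{m+1}=\ga_{m+1}$.
\end{proof}

Since $\sigma$ fixes $e^{\pm\ii\pi z}$, it follows that $\sigma$ preserves every $\cS_m$.

Picture $[\ga,\ep,P]$ as a row of $m+1$ slots. Slot $l$ carries $x_l$ and $\ep_l$, and lies between $\ga_l$ and $\ga_{l+1}$. Call it \emph{active} if $\ga_l\ne\ga_{l+1}$. In a \emph{move} with parameter $\eta\in\C$, an active slot is absorbed by an adjacent slot with the opposite $\ep$. The absorbed slot and the $\ga$ between the two slots are deleted. In $P$, the absorbed variable is set equal to $\eta$ and the absorbing variable $x$ is replaced by $x+\eta$. The move has sign $+$ if the absorbed slot is on the right, and $-$ if it is on the left. Let $D_\eta:\cV_m\to\cV_{m-1}$ be the signed sum of all moves.

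The next lemma uses a standard argument on difference fields (cf.\ \cite{K}) and a form of the discrete residues of \cite{CS}.

\begin{lem}
\label{descent}
Let $\cN_m=\{v\in\cV_m:I(v)\in\cS_{m-1}\}$. The kernel of the map $\C(z)\otimes\cV_m\to\cS_m/\cS_{m-1}$ is $\C(z)\otimes\cN_m$. Moreover, $D_\eta\cN_m\subset\cN_{m-1}$ for $m\ge1$.
\end{lem}
\begin{proof}
Suppose the first statement fails. Take a shortest nontrivial relation $\sum\rho_jI(v_j)\in\cS_{m-1}$ with $\rho_j\in\C(z)$ and with the $v_j$ independent modulo $\cN_m$. We may assume $\rho_1=1$. Applying $\sigma-1$ and Lemma \ref{diff} gives a shorter relation, with coefficients $\rho_j(z+1)-\rho_j(z)$. These must vanish, so the $\rho_j$ are constant. This contradicts the choice of the $v_j$.

Now let $v\in\cN_m$, and write $I(v)\equiv\sum\rho_jI(v_j)$ modulo $\cS_{m-2}$, with $v_j\in\cV_{m-1}$. Then
\[
(\sigma-1)I(v)\equiv\sum(\rho_j(z+1)-\rho_j(z))I(v_j)\pmod{\cS_{m-2}}.
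\]
Lemma \ref{diff} gives another expression for the left side. By the first statement, the two expressions differ formally by an element of $\C(z)\otimes\cN_{m-1}$.

Define a linear form $R_\eta$ on $\C(z)$ by partial fractions. It sends $\lambda_c^{-a-1}$ to $(-1)^c(-\eta)^a/a!$ for all integers $c$ and $a\ge0$, and it kills polynomials and partial fractions with other poles. Since $\lambda_c(z+1)=\lambda_{c+2}(z)$, it kills every difference $\rho(z+1)-\rho(z)$. On the other hand, $\sum_c\binom2c(-\chi)^c$ is $4$ for $\chi=-1$ and $0$ for $\chi=1$. So by Taylor's formula $R_\eta\otimes1$ sends the expression in Lemma \ref{diff} to $-4D_\eta v$. Hence $D_\eta v\in\cN_{m-1}$.
\end{proof}

Let $W=\sum c_p\,p$ be a combination of compositions with $m+1$ parts. For a function $G$ holomorphic near $(1,\dots,1)$ put
\[
\langle W,G\rangle=\sum_pc_p\Res_{s_0=1}\cdots\Res_{s_m=1}
\frac{G(s_0,\dots,s_m)}{\prod_l(s_l^2-1)^{p_l}} .
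\]
This functional determines $W$, since its value at $\prod_l2s_l(s_l^2-1)^{p_l-1}$ is $c_p$. By a \emph{tree} we mean a map $f:\{1,\dots,m\}\to\{0,\dots,m-1\}$ with $f(l)<l$. The constant tree is denoted by $0$.

\begin{prop}
\label{trees}
Let $m=2r\ge2$ and $w\in H_{k,r}$, and let $W$ be the component of $w$ with $m+1$ parts. There are combinations $W_f$ of compositions of $k+1$ with $m+1$ parts, one for each tree $f$, such that
\begin{equation}
\label{web}
\sum_f\bigl\langle W_f,\ G(s_0,s_1+s_{f(1)},\dots,s_m+s_{f(m)})\bigr\rangle=0
\end{equation}
for all $G$ holomorphic near $(1,2,\dots,2)$. Moreover:
\begin{enumerate}
\item[(a)] The coefficient of $(q_0,\dots,q_m)$ in $W_0$ is the scalar product of $W$ with the Lie monomial $[\cdots[[q_0,q_m],q_{m-1}],\dots,q_1]$, words being orthonormal.
\item[(b)] If $m=2$, then $W_f=0$ for $f\ne0$.
\item[(c)] The polynomial $P(x)=\langle W,\exp\sum_l(s_l-1)x_l\rangle$ satisfies
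\[
\sum_{l=0}^m(-1)^l\binom ml P(\underbrace{0,\dots,0}_l,\eta,0,\dots,0)=0 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Since $S(2n;w)$ is short and $\sum_{n\ge1}\zt(2n)z^{2n}=\frac12(1-\pi z\cot\pi z)$, the series $\sum_nS(2n;w)z^{2n}$ is a polynomial in $z$ and $\cot\pi z$. By Theorem \ref{gfun} its poles are simple, so its degree in $\cot\pi z$ is at most 1. Its product with $\sin\pi z$ therefore lies in $\cS_0$.

Put $\kappa=\ii\pi z$. Inverting the Laplace transform gives
\[
J_a(y)=\kappa^{1-2a}\sum_{\nu=\pm1}\nu\Res_{s=1}\frac{e^{\nu\kappa sy}}{(s^2-1)^a}.
\]
Also $K=\prod_jg_{\ga_j}(t_j)$ with $\ga_j=(-1)^j$; for this $\ga$ every slot is active. Let $P_h$ be the homogeneous part of $P$ of degree $h$. Then the integral of Theorem \ref{gfun} for $W$ is
\[
\kappa^{m-2k-1}\sum_h\kappa^hI(v_h),\qquad
v_h=\sum_\ep\ep_0\cdots\ep_m[\ga,\ep,P_h].
\]
In the same way, the integrals for the other components of $w$ lie in $\cS_{m-2}$. So Lemma \ref{descent} shows that each $v_h$ lies in $\cN_m$, and then that
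\[
I(D_{\eta_1}\cdots D_{\eta_m}v_h)=0 .
\]
We take the coefficient of $e^{\ii\pi z}$ in this equation.

Call a sequence of $m$ moves, with the condition on $\ep$ ignored, a \emph{history}. Give the label $l$ to the slot absorbed with parameter $\eta_l$, and the label $0$ to the surviving slot. Let $f(l)$ be the label of the slot that absorbs $l$. Then $f$ is a tree. Exactly one $\ep$ permits all the moves and gives the survivor the sign $+$. Define the sign of the history to be $\ep_0\cdots\ep_m$ times the signs of its moves. In the end the variable with label $l$ has the value
\[
\eta_l+\sum_{f(l')=l}\eta_{l'},
\]
where $\eta_0=1$. So the signed sum over histories of $P_h$ at these points is zero. By homogeneity this holds for every $\eta_0$, and by summing over $h$ it holds for $P$.

Let $W_f$ be the signed sum, over histories with tree $f$, of $W$ with its parts rearranged in the order of the labels. The values above add up to $\eta_0+2\sum_{l\ge1}\eta_l$ for every history. Multiplying by the exponential of this number gives (\ref{web}) for $G(\xi)=\exp\sum_l\eta_l\xi_l$. Differentiating in the $\eta_l$ gives it for polynomials. This is enough, since only finitely many Taylor coefficients of $G$ are involved.

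When $f=0$, the survivor absorbs its neighbors one at a time, on the left or on the right. These are always active, and $\ep_0\cdots\ep_m=(-1)^m=1$. This proves (a). An active slot that absorbs one active slot becomes inactive. For $m=2$ it must therefore be the survivor, which proves (b).

For (c), set $\eta_1=\dots=\eta_m=0$. In a history with $f\ne0$, consider the first move that does not involve the survivor. Its two slots are so far untouched, so both are active. Exchanging their roles is an involution on histories that changes the sign and keeps the survivor. Hence these histories cancel. There remain the histories with $f=0$. Of these, $\binom ml$ have the survivor in position $l$, each with sign $(-1)^l$.
\end{proof}

For $m>2$ many trees occur in (\ref{web}). We separate them by using the fact that every composition involved has the same sum $k+1$.

\begin{lem}
\label{small}
Fix $m\ge2$. Consider all families $(W_f)$ of combinations of compositions of $k+1$ with $m+1$ parts that satisfy (\ref{web}). Their components $W_0$ form a space of dimension $O(k^{m-1})$.
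\end{lem}
\begin{proof}
Let $\cO$ be the ring of holomorphic germs in $\xi_0,\dots,\xi_m$ at $(1,2,\dots,2)$, and write (\ref{web}) as $\sum_f\Lambda_f(G)=0$. For each tree $f$, the equations
\[
\xi_0=s_0,\qquad \xi_l=s_l+s_{f(l)}\quad(l\ge1),\qquad \tau_l=s_l^2-1
\]
define local coordinates $s$ and $\tau$, which depend on $f$. Put $X_f=\sum_l\tau_l\,\partial/\partial\tau_l$ and $\cE_f=\Pi_fX_f\Pi_f^{-1}$, where $\Pi_f=\prod_l2s_l$. The number $\Lambda_f(G)$ is a combination of the Taylor coefficients of $G/\Pi_f$ of degree $d=k-m$ in $\tau$. Hence
\begin{equation}
\label{eigen}
\Lambda_f\circ(\cE_f-d)=0 .
\end{equation}

We first check that $X_f$ is not proportional to $X_0$, over the fraction field of $\cO$, when $f\ne0$. We have
\[
X_f\xi_0=\frac12\Bigl(\xi_0-\frac1{\xi_0}\Bigr),\qquad
X_f\xi_l=\frac{\xi_l}2\Bigl(1-\frac1{s_ls_{f(l)}}\Bigr)\quad(l\ge1).
\]
By the first formula, proportional fields would be equal. Let $l$ be least with $j=f(l)\ne0$. Then $f(j)=0$, so $s_ls_{f(l)}=(\xi_l-\xi_j+\xi_0)(\xi_j-\xi_0)$. For the tree $0$ the corresponding product is $(\xi_l-\xi_0)\xi_0$. Thus $X_f\ne X_0$.

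Next we construct an operator that eliminates the trees $f\ne0$. Treat $d$ as an indeterminate, and let $\cD$ be the ring of differential operators in $\xi$ over the fraction field of $\cO[d]$. Filter $\cD$ and the right module
\[
M=\bigoplus_{f\ne0}\cD/(\cE_f-d)\cD
\]
by order, and let $\mathbf e=(1,\dots,1)\in M$. The graded module of $M$ is finitely generated over a polynomial ring. Hence so is the graded module of $\mathbf e\cD$ with the induced filtration. Lifting a finite set of generators gives a constant $c$ such that $\mathbf e\cD\cap M_j\subset\mathbf e\cD_{j+c}$ for all $j$.

Let $A$ be the product, in any order, of the $\cE_f$ with $f\ne0$, and let $\ell$ be its order. Its principal symbol is divisible by that of each factor, so $M_jA\subset M_{j+\ell-1}$. For $N>c$ it follows that $\mathbf eA^N=\mathbf eA'$ for some $A'$ of order at most $N(\ell-1)+c<N\ell$. Thus $Q=A^N-A'$ can be written as $(\cE_f-d)Q_f$ for every $f\ne0$. Its principal symbol is that of $A^N$, which is not divisible by the symbol of $X_0$. After multiplying on the right by a common denominator, we may assume that $Q$ and all the $Q_f$ have coefficients in $\cO[d]$. On setting $d=k-m$, equations (\ref{web}) and (\ref{eigen}) give
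\begin{equation}
\label{kill}
\Lambda_0\circ Q=0 .
\end{equation}

Finally we turn (\ref{kill}) into a recurrence. Use the coordinates $\tau$ of the tree $0$, and write $|a|=\sum a_l$. Let $L$ be the order of $Q$. Then
\[
\Pi_0^{-1}Q\,\Pi_0\,\tau^a=\sum_\alpha q_\alpha(d,a)\tau^{a+\alpha},
\]
where $\alpha$ runs over integer vectors with all entries at least $-L$, and $q_\alpha$ is a polynomial of degree at most $L$ in $a$. Put $\hat q_\alpha(a)=q_\alpha(|a|+|\alpha|,a)$.

We claim that some $\hat q_\alpha$ is a nonzero polynomial. Otherwise each $q_\alpha$ is divisible by $d-|a|-|\alpha|$, so its part $q_\alpha^{(L)}$ of degree $L$ in $a$ is divisible by $|a|$. At the covector $\sum a_l\,\mathrm d\tau_l/\tau_l$, the principal symbol of $Q$ is $\sum_\alpha\tau^\alpha q_\alpha^{(L)}$ and that of $X_0$ is $|a|$. So the second symbol would divide the first, a contradiction.

Fix $j$ such that some $\hat q_\alpha$ with $|\alpha|=j$ is nonzero. There are finitely many such $\alpha$; let $\beta$ be the lexicographically largest. None of these choices depends on $k$. The numbers $\psi(b)=\Lambda_0(\Pi_0\tau^b)$ vanish unless $|b|=d$, and for $|b|=d$ they are the coefficients of $W_0$. By (\ref{kill}), for every nonnegative integer vector $a$ with $|a|=d-j$,
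\[
\sum_{|\alpha|=j}\hat q_\alpha(a)\,\psi(a+\alpha)=0.
\]
(Terms in which $a+\alpha$ has a negative entry have coefficient zero.) So $\psi(b)$ is determined by lexicographically earlier values, unless $b-\beta$ has a negative entry or is a zero of $\hat q_\beta$. For large $d$, the fixed polynomial $\hat q_\beta$ does not vanish identically on the hyperplane $|a|=d-j$. Hence there are $O(d^{m-1})$ such exceptional $b$ with $|b|=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We use two facts about free Lie algebras \cite[Chapters 3 and 5]{R}. First, a combination of nonempty words is orthogonal to all Lie polynomials exactly when it is a combination of shuffles of pairs of nonempty words. Second, the Lie polynomials with a given multiset of letters have a basis indexed by the Lyndon words with those letters.

For even $m$ with $2\le m\le2r$, let $U_m$ be the span of the compositions of $k+1$ with $m+1$ parts. Let $Y_m\subset U_m$ be the span of the shuffles of nonempty words. All but $O(k^{m-1})$ of the $\binom km$ compositions have distinct parts, and among those one in $m+1$ is a Lyndon word. Hence
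\[
\dim Y_m=\frac m{m+1}\binom km+O(k^{m-1}).
\]
Filter $B_{k,r}$ and $H_{k,r}$ by the number of parts, and let $B^{(m)},H^{(m)}\subset U_m$ be the graded pieces. Both spaces contain the one-part composition $(k+1)$. The longest terms of $u\diamond v$ form the ordinary shuffle of $u$ and $v$, so
\[
Y_m\subset B^{(m)}\subset H^{(m)} .
\]
Left-normed brackets span the Lie polynomials. So the linear map $W\mapsto W_0$ of Proposition \ref{trees}(a) has kernel $Y_m$. Lemma \ref{small} now gives $\dim H^{(m)}/Y_m=O(k^{m-1})$, and summing over $m$ proves (i).

For $m=2$, Proposition \ref{trees}(b) and (\ref{web}) give $W_0=0$. Hence $H^{(2)}=Y_2$, which proves (ii).

For (iii), equal parts give a short sequence by Corollary \ref{count}. Conversely, let $S(2n;p)$ be short. The polynomial of Proposition \ref{trees}(c) is $\prod_l\vartheta_{p_l}(x_l)$, where
\[
\vartheta_a(x)=\Res_{s=1}\frac{e^{(s-1)x}}{(s^2-1)^a}.
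\]
Here $\vartheta_a$ has degree $a-1$ and constant term $2^{1-2a}\binom{-a}{a-1}\ne0$. The polynomials $\vartheta_a/\vartheta_a(0)$ are thus linearly independent, and Proposition \ref{trees}(c) gives
\[
\sum_{l:\,p_l=a}(-1)^l\binom{2r}l=0\qquad\text{for every }a .
\]
If $2r+1$ is prime, each term is congruent to 1 modulo $2r+1$. So every part of $p$ occurs $2r+1$ times.
\end{proof}

\end{document}
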